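\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SAW}{\mathrm{SAW}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Fast}{\mathsf{Fast}}
\newcommand{\Steady}{\mathsf{Steady}}
\newcommand{\Rod}{\mathsf{Rod}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\reflect}{\mathcal{R}}

\title[A short proof of sub-ballisticity]{A short proof that self-avoiding walk is sub-ballistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Duminil-Copin and Hammond: for $d\ge2$ and $v>0$, a uniform $n$-step self-avoiding walk on $\Z^d$ reaches distance $vn$ with exponentially small probability. The proof shows that if a speed is exponentially unlikely, then so is a fixed fraction of that speed. The only prior fact about the model that it uses is the existence of the connective constant.
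\end{abstract}

\maketitle

\section{Introduction}

Self-avoiding walk goes back to the work of Flory and Orr \cite{Flory,Orr} on polymer chains. A walk of $n$ steps is expected to travel a distance $n^{\nu+o(1)}$, with $\nu<1$ in each dimension $d\ge2$. Hara and Slade \cite{HS} confirmed this, with $\nu=1/2$, when $d\ge5$. In lower dimensions, even the vanishing of the speed was open until the work of Duminil-Copin and Hammond \cite{DH}. This article gives a new proof of their theorem.

\subsection{The model and the result}
Fix $d\ge2$, and write $\|\cdot\|$ for the Euclidean norm. Let $\SAW_n$ be the set of sequences $\gamma=(\gamma_0,\ldots,\gamma_n)$ of distinct points of $\Z^d$ with $\gamma_0=0$ and $\|\gamma_i-\gamma_{i-1}\|=1$ for $1\le i\le n$. We call these sequences simply \emph{walks}. Let $\Prob_n$ be the uniform law on $\SAW_n$.

\begin{theorem}[Duminil-Copin and Hammond]\label{main}
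For each $v>0$, there exist $\ep>0$ and $n_0\in\N$ such that, for $n\ge n_0$,
$$
\Prob_n\Big(\max_{0\le k\le n}\|\gamma_k\|\ge vn\Big)\le e^{-\ep n}\,.
$$
\end{theorem}

The threshold $n_0$, which is left implicit in \cite{DH}, is needed only because the event may be certain for small $n$ (take $n=v=1$). After decreasing $\ep$, the bound holds for every $n$ at which the event is not certain.

\subsection{Earlier work}
The proof in \cite{DH} starts from the Hammersley--Welsh bound \cite{HW} and Kesten's renewal theory for bridges \cite{Kesten}, and has two halves. In the first, an iterated unfolding of zigzags shows that ballistic behaviour would give irreducible bridges a finite mean length. In the second, a finite mean is ruled out: the ergodic theorem supplies diamond points on an infinite bridge, and the bridge is bent at two of them by the ``stickbreak'' surgery.

Smirnova \cite{Smirnova} adapted this scheme to self-repelling polymers. Arik\"ok, Panagiotis, Pischke and Powell \cite{APPP} recently made it quantitative, bounding the displacement by $n/\exp(c\log^*n)$. They dispense with ergodicity and the law of large numbers, while keeping the renewal theory, the unfolding and the surgery. On the hexagonal lattice, Krachun and Panagiotis \cite{KP} obtained the bound $O(n/\log n)$ by means of the parafermionic observable, which is not available on $\Z^d$. Theorem~\ref{main} is also an input to the improvements of the Hammersley--Welsh bound in \cite{Hutchcroft,Lu}.

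\subsection{The present proof and its sources}
We use no unfolding, no Hammersley--Welsh bound, no irreducible bridges and no measure on infinite walks. Apart from cutting walks into pieces and concatenating bridges, we perform a single reflection. We do not pursue the dependence of $\ep$ on $v$.

Several ideas are borrowed. That a ballistic walk could gain entropy by turning is the idea behind stickbreak, and our steady times are a coarse version of the diamond points of \cite{DH}. Section~\ref{secsteady} is modelled on the use of skeletons, surcharges and cone points in Ornstein--Zernike theory \cite{Ioffe,IV}, and includes the covering argument for the one-dimensional Hardy--Littlewood maximal inequality. Gaining a square root by splitting a path at an extremum, as we do in Lemma~\ref{corner}, is classical for random walk \cite[Chapter XII]{Feller}; Lu \cite{Lu} applies this device to pairs of bridges. The sum over sparse sets of marked times in Section~\ref{secrare} is in the spirit of Kesten's pattern theorem \cite{Kesten} and of \cite[Section~3]{DH}.

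\section{Preliminaries}

\subsection{Notation}
Intervals $[i,j]$ consist of integers. Let $\SAW=\bigcup_n\SAW_n$, and write $|\gamma|=n$ for $\gamma\in\SAW_n$. The subwalk $\gamma_{[i,j]}$ is always translated to start at $0$. The concatenation $\gamma\circ\gamma'$ takes the steps of $\gamma$ and then those of $\gamma'$. For a family $F\subseteq\SAW$, set $F_n=F\cap\SAW_n$ and $F(z)=\sum_{\gamma\in F}z^{|\gamma|}$.

The numbers $c_n=|\SAW_n|$ satisfy $c_{n+m}\le c_nc_m$. By Fekete's lemma, the connective constant $\mu=\lim_n c_n^{1/n}\ge1$ exists, and $c_n\ge\mu^n$. Thus $\chi(z)=\sum_nc_nz^n$ is finite for $0<z<1/\mu$.

A family $F$ is \emph{rare} if $\limsup_n|F_n|^{1/n}<\mu$. Subsets and finite unions of rare families are rare. Our aim is to show that, for every $a>0$, the following family is rare:
$$
\Fast^a=\big\{\gamma\in\SAW:\ \|\gamma_{|\gamma|}\|>a|\gamma|\big\}\,.
$$

\subsection{Frames and bridges}
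A \emph{frame} is a pair $(u,w)$ of orthogonal unit vectors, each of the form $\pm e_i$ or $(\pm e_i\pm e_j)/\sqrt2$ with $i\ne j$, where $e_1,\ldots,e_d$ is the standard basis. There are finitely many frames. Given one, let $\reflect$ be the reflection in the hyperplane $w^\perp$. It is a signed permutation of the coordinates, so it maps walks to walks. It preserves $u\cdot x$ and changes the sign of $w\cdot x$.

Throughout, we set
$$
\kappa=\frac1{3\sqrt d}\qquad\text{and}\qquad\eta=\frac{\kappa^2}{32}\,.
$$

\begin{lemma}\label{frame}
For each unit vector $\xi\in\R^d$, some frame satisfies $u\cdot\xi\ge\kappa$ and $w\cdot\xi\ge\kappa$.
\end{lemma}

\begin{proof}
By symmetry, we may suppose that $\xi_1\ge d^{-1/2}=3\kappa$ and $\xi_2\ge0$. If $\xi_2\ge\kappa$, take $e_1$ and $e_2$. Otherwise, take $(e_1+e_2)/\sqrt2$ and $(e_1-e_2)/\sqrt2$.
\end{proof}

Given a frame, call $\gamma\in\SAW_n$ a \emph{bridge} if $0<u\cdot\gamma_i\le u\cdot\gamma_n$ for all $i\in[1,n]$. The walk of length zero is a bridge. The concatenation of two bridges is self-avoiding, since a hyperplane orthogonal to $u$ separates them, and it is again a bridge. The number $b_n$ of $n$-step bridges therefore satisfies $b_n^k\le c_{kn}$ for all $k$, whence
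\begin{equation}\label{bridgebound}
b_n\le\mu^n\,.
\end{equation}

\subsection{The two main elements}
We consider the times around which a walk advances linearly in both directions of a frame, up to a bounded error.

\begin{definition}
Fix a frame $(u,w)$ and an integer $K\ge1$. A time $t\in[0,n]$ is \emph{steady} for $\gamma\in\SAW_n$ if
\begin{equation}\label{steady}
f\cdot(\gamma_j-\gamma_i)\ge\frac{j-i}K-K
\end{equation}
whenever $f\in\{u,w\}$ and $0\le i\le t\le j\le n$. Let $\Steady^{u,w,K}$ be the family of walks $\gamma$ that have at least $|\gamma|/2$ steady times.
\end{definition}

\begin{proposition}\label{manysteady}
Let $a>0$, and suppose that $\Fast^a$ is rare. Then there exists $K$ such that, outside a rare family, every walk in $\Fast^{(1-\eta)a}$ belongs to $\Steady^{u,w,K}$ for some frame $(u,w)$.
\end{proposition}

The reason is that the walk can seldom exceed speed $a$ over a long stretch. To average nearly $a$, it must then head in nearly the same direction most of the time.

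\begin{proposition}\label{steadyrare}
For every frame and every $K$, the family $\Steady^{u,w,K}$ is rare.
\end{proposition}

Here the point is that two pieces which advance along both $u$ and $w$ may be joined, after reflecting one, into a bridge with a visible corner. By \eqref{bridgebound}, the \emph{square} of the generating function of such pieces is then $O\big(1/(1-\mu z)\big)$. This leaves too few pieces from which to build $\mu^{n-o(n)}$ walks with many steady times.

\subsection{Deducing Theorem~\ref{main}}
By the two propositions, if $\Fast^a$ is rare, then so is $\Fast^{(1-\eta)a}$. Since $\Fast^1$ is empty, induction shows that $\Fast^a$ is rare for $a=(1-\eta)^k$, $k\in\N$, and hence for all $a>0$.

Given $v>0$, we may thus choose $\delta>0$, and then $C<\infty$, so that
$$
|\Fast^{v/2}_k|\le C\mu^ke^{-\delta k}\quad\text{and}\quad c_k\le C\mu^ke^{\delta vk/2}\qquad\text{for all }k\ge0\,.
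$$
Let $n\ge1$. If $\gamma\in\SAW_n$ and $\|\gamma_k\|\ge vn$, then $k\ge vn$ and $\gamma_{[0,k]}\in\Fast^{v/2}$. Cutting at time $k$ and using $c_n\ge\mu^n$, we obtain
$$
\Prob_n\Big(\max_k\|\gamma_k\|\ge vn\Big)\le\mu^{-n}\sum_{vn\le k\le n}|\Fast^{v/2}_k|\,c_{n-k}\le C^2ne^{-\delta vn/2}\,.
$$
The theorem follows with $\ep=\delta v/4$. \qed

\subsection{Structure of the paper}
The two remaining sections prove Propositions~\ref{manysteady} and~\ref{steadyrare} respectively. They are independent of each other.

\section{Steady times just below a rare speed}\label{secsteady}

Fix $a>0$. Given an integer $m\ge1$, cut $\gamma\in\SAW_n$ into $N=\lceil n/m\rceil$ consecutive \emph{blocks} of $m$ steps, the last possibly shorter. Let $\Delta_k\in\Z^d$ be the displacement of block $k$, and set
$$
\ell_k=\max\{\|\Delta_k\|,am\}\,,\qquad\Lambda_m(\gamma)=\sum_{k=1}^N\ell_k\,.
$$
Proposition~\ref{manysteady} is immediate from the next two lemmas. The first is a Chernoff bound, and the second is deterministic.

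\begin{lemma}\label{chernoff}
If $\Fast^a$ is rare, then there exists $m$ such that the family of walks with $\Lambda_m(\gamma)>(1+\eta)a|\gamma|$ is rare.
\end{lemma}

\begin{proof}
Choose $\theta>0$ such that $|\Fast^a_m|\le e^{-\theta m}c_m$ for all large $m$. Fix such an $m$ for which also $(2c_m)^{1/m}<\mu e^{\theta\eta a}$, and set $Z_n=\sum_{\gamma\in\SAW_n}e^{\theta\Lambda_m(\gamma)}$. A walk of length $m$ has $\Lambda_m\le m$ if it lies in $\Fast^a$, and $\Lambda_m=am$ otherwise. Hence
$$
Z_m\le|\Fast^a_m|\,e^{\theta m}+c_me^{\theta am}\le2c_me^{\theta am}\,.
$$
Cutting into blocks gives $Z_n\le Z_m^{\lfloor n/m\rfloor}\max_{r<m}Z_r$. The family in the statement has at most $Z_ne^{-\theta(1+\eta)an}$ members of length $n$, so its growth rate is at most
\[
Z_m^{1/m}e^{-\theta(1+\eta)a}\le(2c_m)^{1/m}e^{-\theta\eta a}<\mu\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{geometry}
Let $K\ge\max\{2m,4/(\kappa a)\}$ be an integer. If $\gamma\in\SAW_n$ satisfies
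$$
\|\gamma_n\|>(1-\eta)an\qquad\text{and}\qquad\Lambda_m(\gamma)\le(1+\eta)an\,,
$$
then $\gamma\in\Steady^{u,w,K}$ for some frame $(u,w)$.
\end{lemma}

\begin{proof}
Let $\xi=\gamma_n/\|\gamma_n\|$, and take the frame given by Lemma~\ref{frame}. Define the \emph{surcharge} of block $k$ to be $\sigma_k=\ell_k-\xi\cdot\Delta_k\ge0$. By hypothesis,
\begin{equation}\label{total}
\sum_{k=1}^N\sigma_k=\Lambda_m(\gamma)-\|\gamma_n\|\le2\eta an\,.
\end{equation}
For $f\in\{u,w\}$, we have $\|\xi-\kappa f\|^2=1-2\kappa f\cdot\xi+\kappa^2\le1-\kappa^2$. By the Cauchy--Schwarz inequality, $(\xi-\kappa f)\cdot\Delta_k\le(1-\kappa^2/2)\ell_k$. Rearranging and using $\ell_k\ge am$, we find that
\begin{equation}\label{block}
\kappa f\cdot\Delta_k\ge2h-\sigma_k\,,\qquad\text{where }h=\kappa^2am/4\,.
\end{equation}

Call an interval $I\subseteq[1,N]$ \emph{bad} if $\sum_{k\in I}\sigma_k>h|I|$, and let $U$ be the union of the bad intervals. A minimal cover of $U$ by bad intervals covers each point at most twice, because among three intervals with a common point, one lies in the union of the other two. Summing over such a cover and using \eqref{total} gives $h|U|\le4\eta an$. By the choice of $\eta$, this reads $m|U|\le n/2$.

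Assign each time $t\in[1,n]$ to block $\lceil t/m\rceil$, and time $0$ to block $1$. At least $n/2$ times $t\in[1,n]$ are assigned to blocks outside $U$, and we claim that each of them is steady. Given $i\le t\le j$, let $I$ be the interval running from the block of $i$ to the block of $j$. Then $m|I|\ge j-i$, and $\sum_{k\in I}\Delta_k$ is within distance $2m$ of $\gamma_j-\gamma_i$. Moreover, $I$ is not bad, since it contains the block of $t$. Summing \eqref{block} over $I$ thus yields
\[
f\cdot(\gamma_j-\gamma_i)\ge\frac{h|I|}\kappa-2m\ge\frac{\kappa a}4(j-i)-2m\ge\frac{j-i}K-K\,.\qedhere
\]
\end{proof}

\section{Rarity of walks with many steady times}\label{secrare}

In this section, we prove Proposition~\ref{steadyrare}. Fix $(u,w)$ and $K$, and set $L=2K^3$. A bridge $\gamma$ is a \emph{rod} if every time $i$ that minimizes $w\cdot\gamma_i$ satisfies $i\le L$, and every time $i$ that maximizes it satisfies $i\ge|\gamma|-L$. Let $\Rod$ be the family of rods, which includes the walk of length zero.

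If $u$ points east and $w$ north, then a rod heads north-east and its reflection heads south-east. Joining one to the other produces a tent, whose summit reveals the junction.

\begin{lemma}\label{corner}
For $0<z<1/\mu$,
$$
\Rod(z)^2\le\frac{2L+1}{1-\mu z}\,.
$$
\end{lemma}

\begin{proof}
Let $\gamma$ and $\gamma'$ be rods. Since $\reflect$ preserves the $u$-coordinate, $\phi=\gamma\circ\reflect(\gamma')$ is a bridge. Let $\tau$ be the first time that maximizes $w\cdot\phi_\tau$. If $\tau\le|\gamma|$, then $\tau$ maximizes the $w$-coordinate along $\gamma$, so that $\tau\ge|\gamma|-L$. If $\tau>|\gamma|$, then $\tau-|\gamma|$ minimizes the $w$-coordinate along $\gamma'$, so that $\tau\le|\gamma|+L$.

Thus $\phi$ leaves at most $2L+1$ possibilities for $|\gamma|$, and hence for the pair $(\gamma,\gamma')$. It follows that $\Rod(z)^2\le(2L+1)\sum_nb_nz^n$, and \eqref{bridgebound} completes the proof.
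\end{proof}

A \emph{link} is a walk whose first and last times are steady. Note that the subwalk between two steady times of any walk is a link. Let $\Link$ be the family of links.

\begin{lemma}\label{link}
There exists $C>0$ such that $\Link(z)\le C(1-\mu z)^{-1/2}$ for $0<z<1/\mu$.
\end{lemma}

\begin{proof}
We show that a link $\gamma$ of length $n$ becomes a rod once at most $K^2$ steps are deleted from each end. The bound then follows from Lemma~\ref{corner}, with $C=(c_0+\cdots+c_{K^2})^2\sqrt{2L+1}$.

If $n\le2K^2$, delete all the steps. Otherwise, let $p$ be the last time at which the $u$-coordinate of $\gamma$ is minimal, and $q$ a time at which it is maximal. Since $u\cdot\gamma_p\le0$ and $u\cdot(\gamma_n-\gamma_q)\le0$, the steadiness of $0$ and $n$ gives $p\le K^2$ and $n-q\le K^2$. Hence $p<q$, and $\gamma_{[p,q]}$ is a bridge. Suppose that $i$ minimizes and $j$ maximizes the $w$-coordinate over $[p,q]$. By \eqref{steady} again,
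\begin{align*}
\frac iK-K&\le w\cdot\gamma_i\le w\cdot\gamma_p\le K^2\,,\\
\frac{n-j}K-K&\le w\cdot(\gamma_n-\gamma_j)\le w\cdot(\gamma_n-\gamma_q)\le K^2\,.
\end{align*}
So $i-p\le i\le L$ and $q-j\le n-j\le L$, which shows that $\gamma_{[p,q]}$ is a rod.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{steadyrare}]
For $0<s<1$, set $z=(1-s^2)/\mu$ and $\lambda=s/(2C)$, so that $\lambda\,\Link(z)\le1/2$ by Lemma~\ref{link}. Let $S_\gamma$ be the set of steady times of $\gamma$. If $T\subseteq S_\gamma$ has $k\ge1$ elements, then cutting $\gamma$ at the times in $T$ produces a walk, then $k-1$ links, and then another walk. These pieces determine both $\gamma$ and $T$. Therefore,
\begin{align*}
\sum_{\gamma\in\SAW}z^{|\gamma|}(1+\lambda)^{|S_\gamma|}
&=\sum_{\gamma\in\SAW}\ \sum_{T\subseteq S_\gamma}z^{|\gamma|}\lambda^{|T|}\\
&\le\chi(z)+\chi(z)^2\sum_{k\ge1}\lambda^k\,\Link(z)^{k-1}<\infty\,.
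\end{align*}
Each $n$-step walk in $\Steady^{u,w,K}$ contributes at least $z^n(1+\lambda)^{n/2}$ to this finite sum. Consequently,
$$
\limsup_{n\to\infty}\big|\Steady^{u,w,K}_n\big|^{1/n}\le\frac1{z\sqrt{1+\lambda}}=\frac{\mu}{(1-s^2)\sqrt{1+s/(2C)}}\,.
$$
The last denominator equals $1+s/(4C)+O(s^2)$, which exceeds $1$ when $s$ is small. Thus $\Steady^{u,w,K}$ is rare.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APPP}
E.~Arik\"ok, C.~Panagiotis, N.~Pischke and T.~Powell.
Quantitative sub-ballisticity of self-avoiding walk on $\Z^d$.
arXiv:2610.40520, 2026.

\bibitem{DH}
H.~Duminil-Copin and A.~Hammond.
Self-avoiding walk is sub-ballistic.
\emph{Comm. Math. Phys.}, 324:401--423, 2013. arXiv:1205.0401.

\bibitem{Feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications, Vol.~II}.
Second edition, Wiley, 1971.

\bibitem{Flory}
P.~J. Flory.
\emph{Principles of Polymer Chemistry}.
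Cornell University Press, 1953.

\bibitem{HW}
J.~M. Hammersley and D.~J.~A. Welsh.
Further results on the rate of convergence to the connective constant of the hypercubical lattice.
\emph{Quart. J. Math. Oxford Ser. (2)}, 13:108--110, 1962.

\bibitem{HS}
T.~Hara and G.~Slade.
Self-avoiding walk in five or more dimensions. I. The critical behaviour.
\emph{Comm. Math. Phys.}, 147:101--136, 1992.

\bibitem{Hutchcroft}
T.~Hutchcroft.
The Hammersley--Welsh bound for self-avoiding walk revisited.
\emph{Electron. Commun. Probab.}, 23, paper no.~5, 2018.

\bibitem{Ioffe}
D.~Ioffe.
Ornstein--Zernike behaviour and analyticity of shapes for self-avoiding walks on $\Z^d$.
\emph{Markov Process. Related Fields}, 4:323--350, 1998.

\bibitem{IV}
D.~Ioffe and Y.~Velenik.
Ballistic phase of self-interacting random walks.
In \emph{Analysis and Stochastics of Growth Processes and Interface Models}, Oxford University Press, 2008. arXiv:0710.3095.

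\bibitem{Kesten}
H.~Kesten.
On the number of self-avoiding walks.
\emph{J. Math. Phys.}, 4:960--969, 1963.

\bibitem{KP}
D.~Krachun and C.~Panagiotis.
Quantitative sub-ballisticity of self-avoiding walk on the hexagonal lattice.
arXiv:2310.17299, 2023.

\bibitem{Lu}
Z.~Lu.
A power improvement of the Hammersley--Welsh bound for square-lattice self-avoiding walks.
arXiv:2612.12470, 2026.

\bibitem{Orr}
W.~J.~C. Orr.
Statistical treatment of polymer solutions at infinite dilution.
\emph{Trans. Faraday Soc.}, 43:12--27, 1947.

\bibitem{Smirnova}
D.~Smirnova.
Sub-ballisticity of self-repelling polymers in $\Z^d$.
arXiv:1706.02184, 2017.

\end{thebibliography}

\end{document}
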